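\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\cPF}{cPF}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\ldinv}{ldinv}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A trace proof of the shuffle theorem for torus link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
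Kim and Oh proved that $e_{(1^k)}[-MX^{m,n}]\cdot 1$ enumerates $k$-tuples of cyclic $(m,n)$-parking functions, as Gorsky--Mazin--Vazirani and Wilson had conjectured. We give a short proof that assumes no earlier shuffle theorem. Both sides are a graded trace of a power of the rotation in the affine Hecke algebra. A Hall--Littlewood basis turns this trace into the sum over parking functions, and the quadratic Hecke relation turns it into the elliptic Hall algebra expression.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The \emph{shuffle theorem} expands the symmetric function $\nabla e_k$ as a sum over parking functions. It was conjectured in \cite{HHLRU05} and proved by Carlsson and Mellit \cite{CM18}. In its rational version, conjectured in \cite{BGLX16} and proved by Mellit \cite{Mel21}, the paths lie above a line of slope $n/m$, and $\nabla e_k$ is replaced by $e_k[-MX^{m,n}]\cdot 1$. Here $M=(1-q)(1-t)$, and $f[-MX^{m,n}]$ is an element of the \emph{elliptic Hall algebra} \cite{BS12}, which acts on symmetric functions. Blasiak, Haiman, Morse, Pun, and Seelinger \cite{BHMPS23a} gave a second proof, valid for any line.

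Following Gorsky, Mazin, and Vazirani \cite{GMV17}, Wilson \cite[Conjecture 5.1]{Wil23} proposed a formula in which $e_k$ is replaced by $e_{(1^k)}=e_1^k$ and the single path by $k$ periodic paths. Kim and Oh proved it. The notation is recalled in Section~\ref{sec: pre}.

\begin{thm}[{\cite[Theorem 1.1]{KO26a}}]\label{thm: main}
Let $m,n,k$ be positive integers with $\gcd(m,n)=1$. Then
\[
 e_{(1^k)}[-MX^{m,n}]\cdot 1=(1-t)^k\sum_{\pi^\bullet\in\cPF^k_{m,n}}q^{\stat(\pi^\bullet)}t^{\area(P_{\pi^\bullet})}x^{f_{\pi^\bullet}}.
\]
\end{thm}

The purpose of this paper is to prove Theorem~\ref{thm: main} directly from the recursion that defines the operator on the left.

\subsection{Connection to knot homology and earlier proofs}

Wilson \cite{Wil23} showed that the sum in Theorem~\ref{thm: main} specializes to the Poincar\'e series of the Khovanov--Rozansky homology of the torus link $T(km,kn)$, computed by Hogancamp and Mellit \cite{HM19}. Kim and Oh used this to answer a question of Galashin and Lam \cite{GL23} for torus links. Their theorem and its sequel \cite{KO26b} also enter the comparison of affine Springer fibers, Cherednik algebra modules, and Hilbert schemes in \cite{BAHM26}.

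The proof in \cite{KO26a} starts from Mellit's compositional rational shuffle theorem. It rewrites that theorem by a bijection, establishes commutation relations through a rational Shareshian--Wachs involution, and reaches $e_1^k$ through Jacobi--Trudi identities for noncommuting operators. The case $n=1$ is also contained in a formula of Carlsson and Mellit \cite{CM25}. We know of no other proof for general $(m,n,k)$.

\subsection{Main results: a trace and two relations}

Let $\rho_\ell$ be the rotation in the affine Hecke algebra of $GL_\ell$, acting on Laurent polynomials in $\ell$ variables, and put $R_{m,n}=q^{(m-1)(n-1)/2}\rho_m^{\,n}$. We define a graded trace $\tau$ and prove that
\[
 e_{(1^k)}[-MX^{m,n}]\cdot 1=(1-t)^k\,\tau\bigl(R_{m,n}^{\otimes k}\bigr)=(1-t)^kq^{C(m,n,k)}\,\tau\bigl(\rho_{km}^{\,kn}\bigr),
\]
where $C(m,n,k)$ is the constant in the definition of $\stat$. In Section~\ref{sec: reformulation} we compute the last trace in a basis permuted by the rotation and obtain the sum over cyclic parking functions. In Section~\ref{sec: relations} we prove two relations among rotations. One gives the second equality above. The other reduces the first equality to the case of multiplication operators, which is a constant term computation carried out in Section~\ref{sec: proof}. The only results that we quote are the two formulas \eqref{eq: Q1} and \eqref{eq: Q2} defining the operators, and the standard relations for Demazure--Lusztig operators.

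Several ingredients have earlier sources, although we prove them in the form needed. The closest work is \cite{BHMPS23a}, where the rational shuffle theorem is derived from nonsymmetric Hall--Littlewood polynomials. Up to normalization our basis consists of these polynomials. Lemmas~\ref{lem: pieri} and~\ref{lem: projection} are versions of the Pieri rule and the Cauchy identity used there, and the kernel in the latter is a specialization of that of Mimachi and Noumi \cite{MN98}. The recursion in Lemma~\ref{lem: basis} is of Knop--Sahi type \cite{Kno97,Sah96}. The realization of LLT polynomials as matrix coefficients of central elements goes back to \cite{LT00,GH07}. Proposition~\ref{prop: relations} is an algebraic form of two facts about curves on a torus: parallel curves can be stacked, and the commutator of two curves meeting once is a multiple of their resolution. Such relations were connected with the elliptic Hall algebra by Morton and Samuelson \cite{MS17}, and with traces of affine Hecke algebras by Gorsky and Negu\c{t} \cite{GN22}. Our contribution is to combine these ideas through the trace $\tau$, in which the periodicity of the paths comes from taking diagonal matrix entries.

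\section{Preliminaries}\label{sec: pre}

\subsection{Symmetric functions and the elliptic Hall algebra}

Let $\Lambda$ be the ring of symmetric functions in $X=x_1+x_2+\cdots$ over $\Q(q,t)$. We use plethystic notation, with $\Omega[A]=\sum_{r\ge0}h_r[A]$. We write $[u]F$ for the coefficient of a basis element $u$ in $F$, and $\CT$ for the constant term in the variables $z_i$.

The elliptic Hall algebra contains a copy $\Lambda(X^{m,n})$ of $\Lambda$ for each coprime pair $(m,n)$. It acts on $\Lambda$ \cite{FT11,SV13}, and as in \cite{KO26a} we normalize the action by \cite[Proposition 3.3.1]{BHMPS23a}. For coprime $m\ge1$ and $n\ge0$, let $Q_{m,n}$ be the operator given by $e_1[-MX^{m,n}]=-Me_1(X^{m,n})$. Thus $e_{(1^k)}[-MX^{m,n}]$ acts as $Q_{m,n}^k$. These operators satisfy
\begin{align}
 Q_{1,n}f&=(-1)^n\,[z^{-n}]\ \Omega[-X/z]\,f[X+Mz],\label{eq: Q1}\\
 M\,Q_{m_1+m_2,\,n_1+n_2}&=Q_{m_1,n_1}Q_{m_2,n_2}-Q_{m_2,n_2}Q_{m_1,n_1}\qquad\text{if } m_2n_1-m_1n_2=1.\label{eq: Q2}
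\end{align}
Formula \eqref{eq: Q1} is \cite[Proposition 3.3.4]{BHMPS23a}. Formula \eqref{eq: Q2} is an $SL_2(\Z)$-translate of the defining relation $[e_1(X^{1,0}),e_1(X^{0,1})]=e_1(X^{1,1})$; see \cite[Section 3.2.3]{BHMPS23b}.

Every coprime pair $(m,n)$ with $m\ge2$ and $n\ge 0$ occurs on the left of \eqref{eq: Q2}: choose $0<m_2<m$ with $m_2n\equiv1\pmod m$, and put $n_2=(m_2n-1)/m$. So the two formulas determine all $Q_{m,n}$. Up to signs, they are Wilson's definition of these operators.

Substituting $X+Mz_i$ for $X$ multiplies $\Omega[-X/z_j]$ by $\Omega[-Mz_i/z_j]$. Hence iterating \eqref{eq: Q1}, and then replacing each $z_i$ by $-z_i$, gives
\begin{equation}\label{eq: vacuum}
 Q_{1,n_1}\cdots Q_{1,n_\ell}\cdot1=\CT\Biggl(z_1^{n_1}\cdots z_\ell^{n_\ell}\prod_{i,r}\Bigl(1+\frac{x_r}{z_i}\Bigr)\prod_{i<j}\frac{(1-z_i/z_j)(1-qtz_i/z_j)}{(1-qz_i/z_j)(1-tz_i/z_j)}\Biggr).
\end{equation}
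Here and below, denominators $1-u$ are expanded as geometric series in $u$.

\subsection{Cyclic parking functions}

We follow the conventions of \cite{KO26a}. Consider a path of unit north and east steps from $(-a,0)$ to $(m-a,n)$, for some $a\ge0$, which begins with a north step and never goes below the line $my=nx$. Label its north steps by positive integers, and repeat the labeled path with period $(m,n)$. If the labels increase strictly up every vertical run of the repeated path, we call the labeled path a \emph{cyclic $(m,n)$-parking function}.

Let $\cPF^k_{m,n}$ be the set of $k$-tuples $\pi^\bullet=(\pi^{(1)},\dots,\pi^{(k)})$ of these. We write $P_{\pi^\bullet}$ for the underlying paths and $f=f_{\pi^\bullet}$ for the labeling, and we set $x^f=\prod_Nx_{f(N)}$, a product over the $kn$ north steps.

Draw $\pi^{(i)}$ on its own copy of the plane, the $i$-th \emph{sheet}. The cell of this sheet with south-east corner $(x,y)$ has \emph{content} $k(my-nx)+i-1$. A north step $N$ takes the content of the cell on its left, and an east step $E$ that of the cell under it. The statistic $\area(P_{\pi^\bullet})$ counts the cells of nonnegative content in the strip $0\le y\le n$ that lie to the right of the path on their sheet. Finally, with steps ranging over all $k$ paths,
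\begin{align*}
 \pdinv(P_{\pi^\bullet})&=\#\{(N,E):\cont(N)<\cont(E)\},\\
 \ldinv(\pi^\bullet)&=\#\{(N,N'):\cont(N)<\cont(N')<\cont(N)+km,\ f(N)\ge f(N')\},\\
 \stat(\pi^\bullet)&=C(m,n,k)-\pdinv(P_{\pi^\bullet})-\ldinv(\pi^\bullet),\qquad C(m,n,k)=\tfrac{(mk-1)(nk-1)+k-1}{2}.
\end{align*}

It is enough to prove Theorem~\ref{thm: main} in finitely many variables. From now on we fix $p\ge1$, set $x_r=0$ for $r>p$, and work in $\Q(q)[x_1,\dots,x_p][[t]]$.

\subsection{Hecke operators}

Let $V_\ell=\Q(q)[z_1^{\pm1},\dots,z_\ell^{\pm1}]$, and let $V_\ell^+$ be its subring of polynomials. For $1\le i<\ell$, let $s_i$ exchange $z_i$ and $z_{i+1}$, and define the Demazure--Lusztig operator
\[
 T_if=f+\frac{1-qz_i/z_{i+1}}{1-z_i/z_{i+1}}\,(s_if-f).
\]
It commutes with multiplication by $s_i$-invariant elements, and $T_if=f$ if and only if $s_if=f$. It sends a monomial $z^a$ to a combination of monomials whose exponents lie on the segment from $a$ to $s_ia$. The $T_i$ satisfy the braid relations and
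\begin{equation}\label{eq: hecke}
 T_i-qT_i^{-1}=1-q,\qquad T_iz_{i+1}T_i=qz_i.
\end{equation}
See \cite[Chapter 4]{Mac03}, where the normalization differs. The relations \eqref{eq: hecke} can also be checked on $1$ and $z_{i+1}$, which form a basis over the $s_i$-invariants.

For a word $w\in\Z^\ell$, let $w^+$ be its weakly decreasing rearrangement. Let $\sigma$ be the shortest permutation taking $w^+$ to $w$, and let $S_w$ be the product of the $T_i$ along a reduced word for $\sigma$. Since $\sigma$ keeps equal letters in order,
\begin{equation}\label{eq: sort}
 T_iS_w=\begin{cases}S_{s_iw}&\text{if }w_i>w_{i+1},\\ S_wT_j\ \text{ for some $j$ with }w^+_j=w^+_{j+1}&\text{if }w_i=w_{i+1}.\end{cases}
\end{equation}

\section{Reformulation of the combinatorial side}\label{sec: reformulation}

In this section we express the sum in Theorem~\ref{thm: main} as a trace (Proposition~\ref{prop: combinatorial}).

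\subsection{The rotation}

For $1\le b\le c\le\ell$, put $\rho_{[b,c]}=z_bT_b^{-1}\cdots T_{c-1}^{-1}$. The \emph{rotation} of $V_\ell$ is $\rho=\rho_\ell=\rho_{[1,\ell]}$. The braid relations give $\rho T_i=T_{i+1}\rho$ for $i\le\ell-2$. The following lemma is used both here and in Section~\ref{sec: relations}.

\begin{lem}\label{lem: rotation}
Let $w\in\Z^\ell$ and $w'=(w_\ell,w_1,\dots,w_{\ell-1})$. If the letter $w_\ell$ occupies the positions $b,\dots,c$ of $w^+$, then
\[
 \rho\,S_w=q^{1-b}\,S_{w'}\,\rho_{[b,c]}.
\]
\end{lem}

\begin{proof}
If $i\le\ell-2$ and $w_i>w_{i+1}$, left multiplication by $T_{i+1}$ turns the identity for $w$ into the identity for $s_iw$. We may therefore assume that $w_1\ge\dots\ge w_{\ell-1}$. Then $S_w=T_{\ell-1}\cdots T_c$ and $S_{w'}=T_1\cdots T_{b-1}$. Using $z_iT_i^{-1}=q^{-1}T_iz_{i+1}$ for $i=1,\dots,b-1$, we get
\[
 \rho\,S_w=z_1T_1^{-1}\cdots T_{c-1}^{-1}=q^{1-b}\,T_1\cdots T_{b-1}\,z_bT_b^{-1}\cdots T_{c-1}^{-1}.\qedhere
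\]
\end{proof}

For $a\in\Z^\ell$, write $|a|=\sum_ia_i$ and $\nu(a)=\sum_i(i-1)a^+_i$, and write $a\ge0$ if all entries are nonnegative. Define
\[
 \psi_a=q^{-\nu(a)}S_a\,z^{a^+}\in V_\ell,
\]
which is homogeneous of degree $|a|$.

\begin{lem}\label{lem: basis}
The following statements hold.
\begin{enumerate}
 \item If $a_i\ge a_{i+1}$, then $T_i\psi_a=\psi_{s_ia}$.
 \item $\rho\,\psi_a=\psi_{(a_\ell+1,a_1,\dots,a_{\ell-1})}$.
 \item $\psi_a(1,q,\dots,q^{\ell-1})=1$.
 \item The $\psi_a$ form a basis of $V_\ell$, and those with $a\ge0$ form a basis of $V_\ell^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq: sort}. Together with \eqref{eq: hecke}, it shows that for every $a$ the span of $\psi_a$ and $\psi_{s_ia}$ is stable under $T_i^{\pm1}$.

For (2), part (1) and the relation $\rho T_i=T_{i+1}\rho$ again allow us to assume that $a_1\ge\dots\ge a_{\ell-1}$. Apply Lemma~\ref{lem: rotation} to $w=a$. The operators $T_b,\dots,T_{c-1}$ fix $z^{a^+}$, so
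\[
 \rho\,\psi_a=q^{1-b-\nu(a)}\,T_1\cdots T_{b-1}\,z_bz^{a^+}=T_1\cdots T_{b-1}\,\psi_{\tilde a},
\]
where $\tilde a$ is the weakly decreasing vector obtained from $a^+$ by adding $1$ to the $b$-th entry. By (1), the operators $T_{b-1},\dots,T_1$ carry this entry to the front.

Part (3) holds because $T_if$ and $f$ agree wherever $z_{i+1}=qz_i$.

For (4), the span of the $\psi_a$ with $a\ge0$ lies in $V^+_\ell$, contains $1$, and is stable under $\rho$ and all $T_i^{\pm1}$. It is therefore stable under $z_1=\rho T_{\ell-1}\cdots T_1$ and, inductively, under $z_{i+1}=qT_i^{-1}z_iT_i^{-1}$. So it equals $V_\ell^+$, and counting dimensions in each degree shows that these $\psi_a$ are a basis. The claim for $V_\ell$ follows, since multiplication by $(z_1\cdots z_\ell)^{-1}$ sends $\psi_a$ to a nonzero multiple of $\psi_{a-(1,\dots,1)}$.
\end{proof}

\subsection{A Pieri rule}

Identify $a\in\Z^\ell$ with the complete residue system
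\[
 A=\{\ell a_i+i-1:1\le i\le\ell\}
\]
modulo $\ell$, and write $\psi_A=\psi_a$. Then $a\ge0$ means $A\subset\Z_{\ge0}$, and Lemma~\ref{lem: basis}(2) becomes
\begin{equation}\label{eq: shift}
 \rho\,\psi_A=\psi_{A+1}.
\end{equation}
For $I\subseteq A$, let $A{\downarrow}I$ be obtained from $A$ by subtracting $\ell$ from each element of $I$, and put
\[
 d(I,A)=\#\{(\alpha,\beta)\in I\times A:\alpha<\beta\}.
\]

\begin{lem}\label{lem: pieri}
For $0\le r\le\ell$, we have
\begin{equation}\label{eq: pieri}
 e_r(z_1^{-1},\dots,z_\ell^{-1})\,\psi_A=\sum_{I\subseteq A,\ \#I=r}q^{-d(I,A)}\,\psi_{A\downarrow I}.
\end{equation}
\end{lem}

\begin{proof}
Multiplication by a symmetric function commutes with $\rho$ and every $T_i$. Suppose that \eqref{eq: pieri} holds for $a$. Applying $\rho^{\pm1}$ gives it for $A\pm1$. If $a_i>a_{i+1}$, applying $T_i$ gives it for $s_ia$. Indeed, every index $a'$ on the right has $a'_i\ge a'_{i+1}$, so $T_i\psi_{a'}=\psi_{s_ia'}$. Moreover, $s_i$ raises one element of $A$ by $1$ and lowers another by $1$, and because $a_i\ne a_{i+1}$ this does not change the relative order of the elements.

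These two moves lead from $0$ to every $a$. After a shift we may assume $a\ge0$, and we induct on $|a|$. The second move leads from $a^+$ to $a$. If $a^+\neq0$, the first move leads from $(a^+_2,\dots,a^+_\ell,a^+_1-1)$ to $a^+$.

It remains to treat $a=0$, where $A=\{0,\dots,\ell-1\}$ and $\psi_A=1$. Let $F$ be the right side of \eqref{eq: pieri}, and fix $i$. The terms with $a'_i=a'_{i+1}$ are fixed by $T_i$. The others pair off into multiples of $q\psi_{a'}+\psi_{s_ia'}=(T_i+q)\psi_{a'}$ with $a'_i>a'_{i+1}$, and these are fixed by $T_i$ because $(T_i-1)(T_i+q)=0$. Hence $F$ is symmetric. It is also a combination of squarefree monomials of degree $r$ in the $z_i^{-1}$, since the $T_i$ preserve their span. Thus $F$ is a multiple of $e_r(z_1^{-1},\dots,z_\ell^{-1})$. By Lemma~\ref{lem: basis}(3), both take the nonzero value $e_r(1,q^{-1},\dots,q^{1-\ell})$ at $(1,q,\dots,q^{\ell-1})$, so they are equal.
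\end{proof}

\subsection{The reformulation}

\begin{definition}
Let $L=\prod_{r=1}^p\prod_{i=1}^\ell(1+x_r/z_i)$. For a linear operator $G$ on $V_\ell$, define
\[
 \tau(G)=\sum_{a\ge0}t^{|a|}\,[\psi_a]\,LG\psi_a.
\]
\end{definition}

Let $\Pi\colon V_\ell\to V_\ell^+$ be the projection that kills $\psi_a$ whenever $a$ has a negative entry. Let $V^+_{\ell,j}$ be the degree $j$ part of $V_\ell^+$, and let $\Pi_j$ be the degree $j$ component of $\Pi$. Then
\begin{equation}\label{eq: trace}
 \tau(G)=\sum_{j\ge0}t^j\,\tr\bigl(\Pi_jLG\mid V^+_{\ell,j}\bigr).
\end{equation}
Each $T_i$ commutes with $L$. It also commutes with $\Pi_j$, because it preserves the span of $\psi_a$ and $\psi_{s_ia}$. Therefore
\begin{equation}\label{eq: cyclic}
 \tau(T_iG)=\tau(GT_i).
\end{equation}

\begin{proposition}\label{prop: combinatorial}
For coprime positive integers $m,n$ and $k\ge1$,
\[
 \tau\bigl(\rho_{km}^{\,kn}\bigr)=\sum_{\pi^\bullet\in\cPF^k_{m,n}}q^{-\pdinv(P_{\pi^\bullet})-\ldinv(\pi^\bullet)}\,t^{\area(P_{\pi^\bullet})}\,x^{f_{\pi^\bullet}}.
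\]
\end{proposition}

\begin{proof}
Put $\ell=km$. Take each sheet modulo translation by $(m,n)$, so that each path becomes a closed path on a cylinder. Give the point $(x,y)$ of the $i$-th sheet the \emph{height} $k(my-nx)+i-1$. As $m$ and $n$ are coprime, height is a bijection from the lattice points of the $k$ cylinders to $\Z$, and the points weakly above $my=nx$ are those of nonnegative height. A north step adds $\ell$ to the height and an east step subtracts $kn$. In particular, the $\ell$ vertical lines are the residue classes modulo $\ell$.

\smallskip\noindent$\bullet$ \emph{Paths.} Given a tuple of paths, let $A\subset\Z_{\ge0}$ be the set of heights at which its east steps end. Exactly one east step enters each vertical line, so $A$ is a complete residue system. The east steps start at the heights $A+kn$. Thus on each vertical line the path climbs from the element of $A$ to the element of $A+kn$. Conversely, a complete residue system $A\subset\Z_{\ge0}$ comes from a unique tuple of paths, provided that in each class the element of $A+kn$ is at least the element of $A$.

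A north step ending at height $\alpha$ has content $\alpha-\ell$. An east step ending at height $\beta$ has content $\beta-\ell$, and the cells beneath it have contents $\beta-\ell,\beta-2\ell,\dots$. Counting cells by columns, the area is $\sum_{\beta\in A}\lfloor\beta/\ell\rfloor=|a|$.

\smallskip\noindent$\bullet$ \emph{Labels.} By \eqref{eq: shift}, we must compute $[\psi_A]\,L\psi_{A+kn}$. Apply the factors $\prod_i(1+x_r/z_i)$ of $L$ in the order $r=p,\dots,1$. By Lemma~\ref{lem: pieri}, the coefficient is a sum over sequences
\[
 A+kn=A_p,\ A_{p-1},\ \dots,\ A_0=A,\qquad A_{r-1}=A_r{\downarrow}I_r,
\]
with weight $\prod_rx_r^{\#I_r}q^{-d(I_r,A_r)}$. Such a sequence exists only if $A$ comes from a tuple of paths. It descends each vertical run from top to bottom, by at most one step at a time. Give the label $r$ to the north steps that end at the heights in $I_r$. This is a bijection between the sequences and the labelings that increase strictly up each run, and $\prod_rx_r^{\#I_r}=x^f$. On each vertical line, the element of $A_r$ is the height that the path reaches after climbing the north steps with labels at most $r$.

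\smallskip\noindent$\bullet$ \emph{Inversions.} Fix a north step $N$ with label $r$, ending at height $\alpha$. Consider a vertical line, entered by the east step $E$ at height $\beta$. Its element of $A_r$ exceeds $\alpha$ exactly when one of two mutually exclusive events occurs.
\begin{enumerate}
 \item We have $\beta>\alpha$. Equivalently, $\cont(N)<\cont(E)$.
 \item The line carries a north step $N'$, necessarily unique, which has label at most $r$, starts strictly below height $\alpha$, and ends strictly above it. Equivalently, $f(N')\le f(N)$ and $\cont(N)<\cont(N')<\cont(N)+\ell$.
\end{enumerate}
(On the line of $N$ itself, the element of $A_r$ is $\alpha$ and neither event occurs.) Summing over all lines and all $N$ gives $\sum_rd(I_r,A_r)=\pdinv(P_{\pi^\bullet})+\ldinv(\pi^\bullet)$.
\end{proof}

\begin{example}
Let $(m,n,k)=(3,2,1)$. The path $NNEEE$ from the origin visits the heights $0,3,6,4,2,0$, so $A=\{0,2,4\}$ and the area is $1$. With labels $1,2$, the sequence is $\{2,4,6\}\to\{2,3,4\}\to\{0,2,4\}$. No element exceeds $6$ in the first move, and one exceeds $3$ in the second. The weight is $q^{-1}tx_1x_2$, in agreement with $\pdinv=1$ and $\ldinv=0$.
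\end{example}

\section{Relations among rotations}\label{sec: relations}

For operators on $V_\ell$, write $G\sim G'$ if $G-G'$ is a linear combination of commutators $T_iH-HT_i$, with $H$ arbitrary. By \eqref{eq: cyclic}, this implies $\tau(G)=\tau(G')$. Also $S_w^{-1}GS_w\sim G$ for every word $w$. We identify $V_\ell\otimes V_{\ell'}$ with $V_{\ell+\ell'}$ by concatenating the variables. Then $T_i\otimes1=T_i$ and $1\otimes T_i=T_{\ell+i}$, so $\sim$ is preserved by tensoring with any operator on either side.

For coprime $m\ge1$ and $n\ge0$, define the operator $R_{m,n}=q^{(m-1)(n-1)/2}\rho_m^{\,n}$ on $V_m$. The goal of this section is to prove the following two relations.

\begin{proposition}\label{prop: relations}
For $k\geq1$, we have
\begin{equation}\label{eq: parallel}
 R_{m,n}^{\otimes k}\sim q^{C(m,n,k)}\rho_{km}^{\,kn}.
\end{equation}
If $(m,n)=(m_1+m_2,n_1+n_2)$ with $m_1,m_2\geq1$, $n_1,n_2\geq0$, and $m_2n_1-m_1n_2=1$, then
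\begin{equation}\label{eq: skein}
 R_{m_1,n_1}\otimes R_{m_2,n_2}-R_{m_2,n_2}\otimes R_{m_1,n_1}\sim(1-q)R_{m,n}.
\end{equation}
\end{proposition}

Both come from iterating Lemma~\ref{lem: rotation}. Suppose that the distinct letters of $w\in\Z^\ell$, from largest to smallest, occur $m_1,\dots,m_k$ times. Move the last letter to the front repeatedly, obtaining a word $\tilde w$, and suppose that the $j$-th largest letter is moved $n_j$ times in all. Then
\begin{equation}\label{eq: iterate}
 \rho_\ell^{\,n_1+\dots+n_k}\,S_w=q^{-\sum_{i<j}m_in_j}\,S_{\tilde w}\,\bigl(\rho_{m_1}^{\,n_1}\otimes\dots\otimes\rho_{m_k}^{\,n_k}\bigr).
\end{equation}

\begin{proof}[Proof of \eqref{eq: parallel}]
Let $w$ consist of $m$ copies of $(1,2,\dots,k)$, and rotate it $kn$ times. Then $\tilde w=w$, and each of the $k$ letters is moved $n$ times. So \eqref{eq: iterate} gives $(\rho_m^{\,n})^{\otimes k}\sim q^{mn\binom k2}\rho_{km}^{\,kn}$. It remains to note that
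\[
 k\,\frac{(m-1)(n-1)}2+mn\binom k2=C(m,n,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq: skein}]
The hypothesis gives
\begin{equation}\label{eq: wrap}
 2+m_1n=1+n_1m,\qquad 1+m_2n=2+n_2m.
\end{equation}
Read the positions $1,\dots,m$ modulo $m$. Since $n$ is invertible modulo $m$, it follows from \eqref{eq: wrap} that the sets
\[
 J_1=\{2+jn:0\le j<m_1\},\qquad J_2=\{1+jn:0\le j<m_2\}
\]
partition the positions, and that adding $n$ has the same effect on each set as exchanging $1$ and $2$.

Let $w$ have one letter on $J_1$ and a different letter on $J_2$, and rotate it $n$ times. Then $\tilde w=s_1w$. The $m_1$ journeys of length $n$ made by the entries on $J_1$ join into one journey from $2$ to $1+n_1m$, so this letter is moved from the end to the front $n_1$ times. The other letter is therefore moved $n_2$ times.

If the letter on $J_1$ is the larger one, then $w_1<w_2$ and $S_{\tilde w}=T_1^{-1}S_w$. Otherwise $S_{\tilde w}=T_1S_w$. In these two cases, \eqref{eq: iterate} gives
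\[
 \rho_{m_1}^{\,n_1}\otimes\rho_{m_2}^{\,n_2}\sim q^{m_1n_2}\,T_1\rho_m^{\,n},\qquad
 \rho_{m_2}^{\,n_2}\otimes\rho_{m_1}^{\,n_1}\sim q^{m_2n_1}\,T_1^{-1}\rho_m^{\,n}.
\]
Since $m_2n_1=m_1n_2+1$ and $T_1-qT_1^{-1}=1-q$, the difference of the right sides is $(1-q)q^{m_1n_2}\rho_m^{\,n}$. This proves \eqref{eq: skein}, because
\[
 \frac{(m_1-1)(n_1-1)}2+\frac{(m_2-1)(n_2-1)}2+m_1n_2=\frac{(m-1)(n-1)}2.\qedhere
\]
\end{proof}

\begin{example}
For $(2,1)=(1,1)+(1,0)$, we have $z_1=\rho_2T_1\sim T_1\rho_2$ and $z_2=qT_1^{-1}\rho_2$. Hence $z_1-z_2\sim(1-q)\rho_2$.
\end{example}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

\subsection{Description of $Q_{m_1,n_1}\cdots Q_{m_k,n_k}\cdot1$}

To use the recursion \eqref{eq: Q2}, we allow the factors to have different slopes.

\begin{proposition}\label{prop: algebraic}
For any coprime pairs $(m_1,n_1),\dots,(m_k,n_k)$ with $m_j\ge1$ and $n_j\ge0$,
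\[
 Q_{m_1,n_1}\cdots Q_{m_k,n_k}\cdot1=(1-t)^k\,\tau\bigl(R_{m_1,n_1}\otimes\dots\otimes R_{m_k,n_k}\bigr).
\]
\end{proposition}

The base case needs a formula for the projection $\Pi$. Put
\[
 W(z)=\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j},\qquad K(y,z)=\prod_{i}\frac1{1-y_i/z_i}\ \prod_{i<j}\frac{1-qy_i/z_j}{1-y_i/z_j}.
\]
We regard these as power series in $q,y_1,\dots,y_\ell$ whose coefficients are Laurent polynomials in $z_1,\dots,z_\ell$, and we embed $\Q(q)$ in $\Q((q))$.

\begin{lem}\label{lem: projection}
For $f\in V_\ell$, we have $(\Pi f)(y)=\CT\bigl(f(z)K(y,z)W(z)\bigr)$.
\end{lem}

\begin{proof}
First let $f$ be a polynomial. Apart from $1/(1-y_1/z_1)$, the product $fKW$ contains only nonnegative powers of $z_1$. Taking the constant term in $z_1$ therefore removes this factor and sets $z_1=y_1$. The remaining factors of $K$ and $W$ with $i=1$ then cancel. Repeating this for $z_2,\dots,z_\ell$ leaves $f(y)$.

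Now let $f=\psi_a$, where $a$ has a negative entry. We must show that the constant term vanishes. Put $\langle f,g\rangle=\CT(fgW)$. Let $W_i$ be $W$ without its factor indexed by $(i,i+1)$. Then $(T_if-f)W=(s_if-f)W_i$, and $W_i$ is $s_i$-invariant. It follows that $\langle T_if,g\rangle=\langle f,T_ig\rangle$.

The $T_i$ preserve the ring $\Q(q)[z_1^{-1},\dots,z_\ell^{-1}]$. So for $g$ in this ring, $\langle\psi_a,g\rangle=\langle z^{a^+},g'\rangle$ for some $g'$ in the same ring. This is zero, because $a^+_\ell<0$ and $g'W$ contains no positive power of $z_\ell$. The coefficient of each monomial $y^b$ in $K$ is such a $g$, so $\CT(\psi_aKW)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: algebraic}]
We induct on $\sum_j(m_j-1)$. If every $m_j$ is $1$, then $\ell=k$, and the operator inside $\tau$ is multiplication by $\phi=z_1^{n_1}\cdots z_k^{n_k}$. Compute \eqref{eq: trace} in the basis of monomials. By Lemma~\ref{lem: projection},
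\[
 \tau(\phi)=\sum_{a\ge0}t^{|a|}\,[y^a]\,\CT\bigl(L\phi\,z^aK(y,z)W\bigr)=\CT\bigl(L\phi\,K(tz,z)\,W\bigr).
\]
Since
\[
 K(tz,z)=\frac1{(1-t)^k}\prod_{i<j}\frac{1-qtz_i/z_j}{1-tz_i/z_j},
\]
the claim is exactly \eqref{eq: vacuum}.

Otherwise, choose a pair $v=(m_j,n_j)$ with $m_j\ge2$, and split it as $v=v'+v''$ so that $MQ_v=Q_{v'}Q_{v''}-Q_{v''}Q_{v'}$, as in \eqref{eq: Q2}. The induction hypothesis applies to the two resulting products of $k+1$ operators. Together with \eqref{eq: skein}, it gives
\begin{align*}
 Q_{m_1,n_1}\cdots Q_{m_k,n_k}\cdot1&=\frac{(1-t)^{k+1}}M\,\tau\bigl(\cdots\otimes(R_{v'}\otimes R_{v''}-R_{v''}\otimes R_{v'})\otimes\cdots\bigr)\\
 &=\frac{(1-t)^{k+1}(1-q)}M\,\tau(\cdots\otimes R_v\otimes\cdots).
\end{align*}
As $M=(1-q)(1-t)$, the induction is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

\begin{proof}
By Proposition~\ref{prop: algebraic} and \eqref{eq: parallel},
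\[
 e_{(1^k)}[-MX^{m,n}]\cdot1=Q_{m,n}^k\cdot1=(1-t)^k\,\tau\bigl(R_{m,n}^{\otimes k}\bigr)=(1-t)^kq^{C(m,n,k)}\,\tau\bigl(\rho_{km}^{\,kn}\bigr).
\]
By Proposition~\ref{prop: combinatorial}, the last expression is the right side of the theorem.
\end{proof}

\begin{rmk}
Adding $1$ to all heights preserves $\stat$ and $x^f$ and raises the area by $1$. Its image consists of the tuples with $0\notin A$, that is, those whose first path avoids the origin. So one factor $1-t$ in Theorem~\ref{thm: main} can be dropped if the sum is restricted to tuples whose first path starts at the origin, as observed in \cite{KO26a}. For $k=1$, this form is the rational shuffle theorem for coprime $(m,n)$, which is thus a consequence of the argument above.
\end{rmk}

\subsection{Further study}

Kim and Oh also obtain formulas for $f[-MX^{m,n}]\cdot1$ with $f$ arbitrary \cite{KO26a,KO26b}, and we have not reproved these. Two problems seem natural.
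\begin{enumerate}
 \item Recover those formulas by inserting, next to $\rho_{km}^{\,kn}$, Hecke algebra elements that braid the $k$ parallel strands.
 \item Find a combinatorial evaluation of the trace in Proposition~\ref{prop: algebraic} when the slopes differ. A shuffle theorem for such products is raised as an open direction in \cite{BAHM26}.
\end{enumerate}

\begin{thebibliography}{BHMPS23b}

\bibitem[BAHM26]{BAHM26} P.~Boixeda Alvarez, T.~Hameister, and X.~Ma, \emph{Affine Springer fibers, Cherednik algebra modules and Hilbert schemes: torus link case}, arXiv:2611.14190.

\bibitem[BGLX16]{BGLX16} F.~Bergeron, A.~Garsia, E.~Sergel Leven, and G.~Xin, \emph{Compositional $(km,kn)$-shuffle conjectures}, Int. Math. Res. Not. (2016).

\bibitem[BHMPS23a]{BHMPS23a} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H. Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi \textbf{11} (2023); arXiv:2102.07931.

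\bibitem[BHMPS23b]{BHMPS23b} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H. Seelinger, \emph{A proof of the extended Delta conjecture}, Forum Math. Pi \textbf{11} (2023); arXiv:2102.08815.

\bibitem[BS12]{BS12} I.~Burban and O.~Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. \textbf{161} (2012).

\bibitem[CM18]{CM18} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[CM25]{CM25} E.~Carlsson and A.~Mellit, \emph{A combinatorial formula for the nabla operator}, arXiv:2012.01627.

\bibitem[FT11]{FT11} B.~Feigin and A.~Tsymbaliuk, \emph{Equivariant $K$-theory of Hilbert schemes via shuffle algebra}, Kyoto J. Math. \textbf{51} (2011).

\bibitem[GH07]{GH07} I.~Grojnowski and M.~Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.

\bibitem[GL23]{GL23} P.~Galashin and T.~Lam, \emph{Monotone links in DAHA and EHA}, preprint, 2023.

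\bibitem[GMV17]{GMV17} E.~Gorsky, M.~Mazin, and M.~Vazirani, \emph{Rational Dyck paths in the non relatively prime case}, Electron. J. Combin. \textbf{24} (2017).

\bibitem[GN22]{GN22} E.~Gorsky and A.~Negu\c{t}, \emph{The trace of the affine Hecke category}, arXiv:2201.07144.

\bibitem[HHLRU05]{HHLRU05} J.~Haglund, M.~Haiman, N.~Loehr, J.~Remmel, and A.~Ulyanov, \emph{A combinatorial formula for the character of the diagonal coinvariants}, Duke Math. J. \textbf{126} (2005).

\bibitem[HM19]{HM19} M.~Hogancamp and A.~Mellit, \emph{Torus link homology}, preprint, 2019.

\bibitem[Kno97]{Kno97} F.~Knop, \emph{Integrality of two variable Kostka functions}, J. Reine Angew. Math. \textbf{482} (1997).

\bibitem[KO26a]{KO26a} D.~Kim and J.~Oh, \emph{Shuffle theorem for torus link homology}, arXiv:2602.06338.

\bibitem[KO26b]{KO26b} D.~Kim and J.~Oh, \emph{The elliptic Hall algebra and the combinatorics of affine Springer fibers}, arXiv:2611.14177.

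\bibitem[LT00]{LT00} B.~Leclerc and J.-Y. Thibon, \emph{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. \textbf{28} (2000).

\bibitem[Mac03]{Mac03} I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[Mel21]{Mel21} A.~Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. \textbf{170} (2021).

\bibitem[MN98]{MN98} K.~Mimachi and M.~Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. \textbf{91} (1998).

\bibitem[MS17]{MS17} H.~Morton and P.~Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. \textbf{166} (2017); arXiv:1410.0859.

\bibitem[Sah96]{Sah96} S.~Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Int. Math. Res. Not. (1996).

\bibitem[SV13]{SV13} O.~Schiffmann and E.~Vasserot, \emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb{A}^2$}, Duke Math. J. \textbf{162} (2013).

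\bibitem[Wil23]{Wil23} A.~Wilson, \emph{A symmetric function lift of torus link homology}, arXiv:2206.00075.

\end{thebibliography}

\end{document}
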